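# Short proofs for learning and approximating limit-average automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michaliszyn and Otop proved that a limit-average automaton can be learned almost exactly in polynomial time, whereas approximating it with a given number of states is NP-complete. We give short, complete proofs of both statements. The learning proof rests on one averaging identity. The hardness proof is one correlation computation, which shows that finding the best three-state approximation solves Max-Cut.

## 1. The theorem

An *automaton* $A$ is a complete deterministic finite automaton over an alphabet $\Sigma$, with a rational weight on each transition. Its value $A(w)$ on an infinite word $w$ is the limsup of the running averages of the weights along the run. Its size $|A|$ includes the transition table and the weights, written in binary. As in [6], the alphabet is part of the input.

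All expectations are over an infinite word $w$ with independent, uniformly distributed letters. For a finite word $u$, put

$$f_A(u)=\mathbb E\,A(uw),\qquad d(A,B)=\mathbb E\,|A(w)-B(w)|.$$

A *teacher* for a hidden automaton $A$ answers two kinds of queries.

- **Expectation.** Given $u$, it returns $f_A(u)$.
- **$\varepsilon$-consistency.** Given an automaton $H$, it says YES if $d(A,H)\le\varepsilon$. Otherwise it returns a counterexample: a word $u$ with $|f_A(u)-f_H(u)|>\varepsilon$.

The main result of [6] on active learning has two halves.

**Theorem 1 (Michaliszyn–Otop).**

**(a) Almost-exact learning.** Using expectation and $0$-consistency queries, one can find an automaton $H$ with $d(A,H)=0$ and with the fewest possible states. The time is polynomial in the size of a smallest automaton at distance $0$ from $A$ and in the length $m$ of the longest counterexample.

**(b) Approximate minimization.** Given $A$, an integer $k$ and a rational $\varepsilon>0$, it is NP-complete to decide whether some $B$ with at most $k$ states has $d(A,B)\le\varepsilon$.

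### Previous proofs

The only previous proofs I know are those of [6]. The authors' later paper [7] treats exact equivalence, with additional syntactic queries.

For (a), Section 5 of [6] introduces an almost-sure right congruence and proves a Myhill–Nerode theorem for it. It then adapts Angluin's algorithm [1], comparing words by almost-sure equality of residual functions. The correctness proof is omitted as a modification of Angluin's.

For (b), Section 4.1 and Appendix A of [6] reduce binary $k$-median to a padded variant, and that variant to approximate minimization. An optimal automaton with arbitrarily many states must then be put into normal form. Its depth is cut to two, its sinks are fixed, and loops at its initial state are excluded, before a clustering is read off and rounded.

### What is new

For (a), we run the standard loop of Angluin [1] and Rivest–Schapire [9] on the numbers $f_A(u)$, and use those same numbers as weights. An averaging identity shows that every hypothesis automatically has the intended expected value at each of its states. No congruence, Myhill–Nerode theorem or comparison of residual functions is needed. We prove the correctness of the loop in full.

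For (b), we take $k=3$. A nonconstant three-state automaton is just an initial state and two sinks, so its error can be computed directly. This removes the clustering problem, the padding and the surgery on transitions. It also gives a stronger result: **the problem is NP-hard already for $k=3$ and weights in $\{0,1\}$.** The number three is optimal unless P = NP.

No lemma of [6] is used. Section 5 is a supplement on three other hardness results of [6]. We do not revisit its PAC lower bound or its discussion of non-uniform distributions.

## 2. Two standard facts

The proof of Theorem 1 uses only the following outside results.

**Finite Markov chains** ([2, §§10.1, 10.5], [8, §1.10]). Almost surely, the run of an automaton enters a bottom strongly connected component $C$, and its running averages converge to a constant $x_C$, the *value* of $C$. The values $x_C$, and the probabilities of entering each $C$ from each state, are rational and computable in polynomial time.

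**Max-Cut** [4]. Let $\operatorname{mc}(G)$ be the largest number of edges crossing a bipartition of the vertices of a simple graph $G=(V,E)$. Given $G$ and an integer $c$ with $1\le c\le |E|$, it is NP-complete to decide whether $\operatorname{mc}(G)\ge c$.

Finitely many weights do not affect a limit average. Hence $f_A(u)$ depends only on the state reached by $u$. By the first fact, it is computable in polynomial time and has bit length polynomial in $|A|$.

A *sink of value $x$* is a state all of whose transitions are loops of weight $x$.

## 3. Almost-exact learning

Automata at distance $0$ have the same teachers. We may therefore let $A$ be any automaton at distance $0$ from the target. Let $n$ be its number of states, and write $f=f_A$. Conditioning on the next letter gives

$$f(u)=\frac1{|\Sigma|}\sum_{a\in\Sigma}f(ua).\tag{1}$$

The learner keeps two finite sets of words, $S$ and $T$. Initially each contains only the empty word $\lambda$. The *row* of a word $u$ is the vector $(f(ut))_{t\in T}$, obtained by expectation queries. The learner repeats three steps.

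1. While some word $sa$, with $s\in S$ and $a\in\Sigma$, has a row different from the rows of all members of $S$, add $sa$ to $S$.
2. Build $H$ with state set $S$ and initial state $\lambda$. Let $\delta(s,a)$ be the member of $S$ with the same row as $sa$, and **give this transition the weight $f(s)$**. Submit $H$, and stop if the answer is YES.
3. Otherwise, let $u=a_1\cdots a_\ell$ be the counterexample and let $s_0,\dots,s_\ell$ be the run of $H$ on it. Query
$$z_i=f(s_i\,a_{i+1}\cdots a_\ell),\qquad 0\le i\le\ell.$$
Choose $i$ with $z_{i-1}\ne z_i$, and add $t=a_{i+1}\cdots a_\ell$ to $T$.

**The set $S$ stays small.** Members of $S$ always have distinct rows. So they reach distinct states of $A$, and $|S|\le n$.

**The expected value of $H$ from a state $s$ is $f(s)$.** Since $\lambda\in T$, we have $f(\delta(s,a))=f(sa)$. By (1), a random step of $H$ therefore preserves the expectation of $f$ at the current state. Each weight along a random run from $s$ thus has expectation $f(s)$, and so does each running average. These averages are bounded and converge almost surely, so their limit also has expectation $f(s)$.

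**Every counterexample enlarges $S$.** By the preceding paragraph,

$$z_\ell=f(s_\ell)=f_H(u)\ne f(u)=z_0.$$

So the index $i$ in step 3 exists, and it satisfies $f(s_{i-1}a_it)\ne f(s_it)$. Before $t$ is added, $s_i$ is the only member of $S$ with the same row as $s_{i-1}a_i$. Afterwards there is none, so the next step 1 enlarges $S$.

The learner therefore receives YES within $n$ rounds. Throughout, $|S|,|T|\le n$, words in $S$ have length less than $n$, and words in $T$ have length at most $m$. Every number handled is a value of $f$. Hence the time is polynomial in $|A|$ and $m$, and the output has at most $n$ states.

These bounds hold for every $A$ at distance $0$ from the target. This proves (a). ∎

## 4. Approximate minimization

### Membership in NP

Let $C$ and $D$ range over the bottom components of $A$ and $B$, with values $x_C$ and $y_D$. Let $p_{CD}$ be the probability that, on the same random word, $A$ enters $C$ and $B$ enters $D$. As also noted in [6],

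$$d(A,B)=\sum_D\sum_C p_{CD}\,|x_C-y_D|.\tag{2}$$

The $p_{CD}$ are reachability probabilities in the product automaton. They do not depend on the weights, and (2) is computable in polynomial time.

Each inner sum in (2) is minimized by taking $y_D$ to be a weighted median of the $x_C$, which can be chosen among the $x_C$. Give all transitions in $D$ this weight. Weights outside bottom components are irrelevant. Thus:

> **(R)** Without increasing $d(A,B)$ or adding states, we may assume that all weights and component values of $B$ are component values of $A$.

If $A$ has at most $k$ states, the answer is yes. Otherwise guess such a $B$ with at most $k$ states, which has polynomial size, and evaluate (2). So the problem is in NP.

### Hardness

Let $G=(V,E)$ be a graph with at least one edge. Each edge $\{i,j\}$ gives two *arcs*, $(i,j)$ and $(j,i)$. The alphabet consists of the vertices and the arcs. List its letters as $b_1,\dots,b_N$, where $N=|V|+2|E|$.

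The automaton $A_G$ has two sinks, of values $+1$ and $-1$. It first reads two letters.

- If they are an arc $(i,j)$ followed by $i$, it goes to $+1$.
- If they are an arc $(i,j)$ followed by $j$, it goes to $-1$.
- Otherwise it tosses a *late coin*. It waits for $b_1$, then for $b_2$, and so on through $b_N$. It then waits for the next letter in $\{b_1,b_2\}$, and goes to $+1$ on $b_1$ and to $-1$ on $b_2$.

This takes $2N+4$ states, and a sink is reached almost surely. Give all transitions outside the sinks weight $1$.

**Proposition 2.** The minimum of $d(A_G,B)$ over all automata $B$ with at most three states is

$$1-\frac{2\operatorname{mc}(G)}{N^2}.$$

*Proof.* Call $B$ a *switch* if it consists of an initial state and two sinks of values $+1$ and $-1$, and at least one letter leaves the initial state. At the initial state, each letter either *waits* (loops) or *commits* (enters a sink).

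It suffices to consider switches. Discard the unreachable states of $B$, and use (R) to make its component values $\pm1$. If they are all equal, $B$ agrees almost surely with a switch that always commits to that value. Otherwise $B$ has two bottom components of opposite values. The initial state reaches both, so it lies in neither. Each is therefore a single state, and $B$ is a switch.

Let $B$ be a switch. Both automata take values $\pm1$ almost surely, so

$$d(A_G,B)=1-\mathbb E[A_G(w)B(w)].$$

The late coin contributes zero to this expectation. Indeed, once $A_G$ has seen all of $b_1,\dots,b_N$, the switch has committed, while the two outcomes of the coin are still equally likely. Only the special two-letter prefixes remain, each of probability $N^{-2}$. Hence

$$N^2\,\mathbb E[A_G(w)B(w)]=\sum_{\text{arcs }e=(i,j)}\bigl(f_B(e\,i)-f_B(e\,j)\bigr).\tag{3}$$

The term for $e$ is $0$ if $e$ commits, and $f_B(i)-f_B(j)$ if $e$ waits. At most one of the two arcs of an edge has a positive term. So (3) is at most

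$$\sum_{\{i,j\}\in E}|f_B(i)-f_B(j)|\le 2\operatorname{mc}(G).$$

For the last inequality, note that $h\mapsto\sum_{\{i,j\}\in E}|h_i-h_j|$ is convex on $[-1,1]^V$. It attains its maximum at a point of $\{-1,1\}^V$, where it equals twice the size of a cut.

For equality, take a maximum cut $(X,V\setminus X)$. Let the arcs from $X$ to $V\setminus X$ wait. Let the vertices in $X$ commit to $+1$, and let all other letters commit to $-1$. Each waiting arc contributes $2$ to (3), for a total of $2\operatorname{mc}(G)$. ∎

Thus $\operatorname{mc}(G)\ge c$ exactly when $A_G$ has an approximation with at most three states and error at most $\varepsilon=1-2c/N^2$. This $\varepsilon$ is positive, and the construction takes polynomial time. This proves (b). ∎

### Consequences

**Weights $0$ and $1$.** Replacing every weight $x$ by $(x+1)/2$ is a bijection on automata that halves all distances. So hardness holds with weights in $\{0,1\}$.

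**Three states is the threshold.** An automaton with at most two states has only one reachable bottom component, so it is almost surely constant. By (R), a best constant is among the $x_C$. The problem is therefore in P for $k\le2$.

**Approximate learning is hard.** Unless P = NP, no learner finds an $\varepsilon$-approximation with the fewest states in time polynomial in $|A|$ and the bit length of $\varepsilon$. This holds even if the teacher returns shortest counterexamples.

To see this, simulate the teacher from $A$. Both $f_A$ and $d(A,H)$ are computable in polynomial time. If $d(A,H)>\varepsilon$, then by (2) some word leads to two bottom components whose values differ by more than $\varepsilon$, so a counterexample exists. Whether a word is a counterexample depends only on the pair of states it reaches. Breadth-first search in the product automaton therefore finds a shortest one. Running the learner and comparing the number of states in its output with $k$ would decide (b) in polynomial time.

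## 5. Supplement: three related problems

This section is not needed for Theorem 1. A *U-sample* prescribes finitely many values $B(uv^\omega)$. An *E-sample* prescribes finitely many values $f_B(u)$. An automaton $B$ is a *rigid $\varepsilon$-approximation* of $A$ if $\mathbb E|A(uw)-B(uw)|\le\varepsilon$ for every finite word $u$.

In [6], the corresponding minimization problems are shown NP-hard by reductions from a variant of SAT and, through a vector-cover problem, from dominating set. The familiar colouring reduction for DFAs ([5], [10]; see also [3]) handles all three.

**Proposition 3.** It is NP-hard to decide whether:

1. a given U-sample is fitted by an automaton with at most three states;
2. a given E-sample is fitted by an automaton with at most five states;
3. a given automaton has a rigid $1$-approximation with at most five states.

*Proof.* We reduce from 3-colourability, which is NP-complete [4]. Take a nonempty graph without isolated vertices, and use the alphabet of Section 4. For every arc $e=(i,j)$, prescribe respectively:

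1. $B(ie^\omega)=1$ and $B(je^\omega)=-1$;
2. $f_B(ie)=1$ and $f_B(je)=-1$;
3. $A=2$ on words starting with $ie$, and $A=-2$ on words starting with $je$.

In case 3, let $A=0$ on all remaining words. This automaton has polynomial size.

In each case, a solution $B$ sends adjacent vertices to different states. In case 1 this is already a 3-colouring. In cases 2 and 3, $f_B$ takes both signs on extensions of each vertex letter. The state reached by that letter therefore reaches two bottom components and lies in neither. At most three of the five states are of this kind, so we again obtain a 3-colouring.

Conversely, given a 3-colouring, take the colours as states, with any one initial. From every colour, a vertex letter leads to the colour of that vertex. Give the arc $(i,j)$ the sign $+1$ at the colour of $i$ and $-1$ at the other colours. In case 1, the arc is a loop of that weight. In cases 2 and 3, it leads to a sink of that value. All other weights are $0$.

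This fits the samples in cases 1 and 2. In case 3 it gives $|A(w)-B(w)|=1$ almost surely, so $B$ is a rigid $1$-approximation. ∎

## Credit for ideas

The table of rows is Angluin's [1], and step 3 is the counterexample analysis of Rivest and Schapire [9]. Using vertices and edges as letters, with a fixed state budget, appears in the work of Gawrychowski, Jeż and Maletti on minimizing DFAs with errors [5]. The late coin adapts a device from the passive-learning lower bound of [6], where an automaton waits for a rare pattern before choosing its sign.
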